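\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\loc}{\mathrm{loc}}
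\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ur}{\mathrm{ur}}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\numberwithin{equation}{section}

\title{Prescribing wild kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group and let $p$ be an odd prime. We construct a module $X_0$ over $\Z_p[[G \times \Z_p^{\times}]]$ such that, for every finite module $M$, the sum $X_0 \oplus M$ is the cyclotomic Iwasawa module of an unramified extension of number fields with group $G$. Up to a fixed summand, this prescribes the $p$-adic wild kernels as Galois modules in all degrees at once. In any finite range of degrees the summand can be removed for all but finitely many $p$, so that every finite $\Z_p[G]$-module is then a wild kernel. We assume nothing about $G$, the regularity of $p$, class field towers or $\mu$-invariants.
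\end{abstract}

\maketitle

\section{Introduction}

Suppose that a finite group $G$ is realized as the Galois group of an extension $L/K$ of number fields, and let $p$ be an odd prime. For each integer $r>1$ the finite $\Z_p[G]$-module $K_{2r-2}(\cO_L) \otimes \Z_p$ contains the $p$-adic wild kernel $K^w_{2r-2}(\cO_L)_p$ of Banaszak \cite{Ban} and Nguyen Quang Do \cite{NQD}, which plays the role of the class group in weight $r$.

Special values of Artin $L$-series are expected to restrict the structure of these modules. Coates and Sinnott \cite{CS} predicted annihilators of the even $K$-groups for abelian $G$, and Johnston and Nickel \cite{JN} have proved this prediction away from $2$. For arbitrary $G$, Nickel \cite{Nic} has defined conjectural annihilators of the wild kernel by means of $L$-values at $s=r$. His construction assumes conjectures of Gross and of Schneider \cite{Sch}, and the latter is open even for the field $\Q$ (see \cite{MZV} for a recent discussion). All these restrictions depend on the $L$-values of the extension at hand. They leave open whether there is any restriction that depends on $G$ alone, in other words, which modules occur as wild kernels.

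For class groups this inverse problem has a long history. Yahagi \cite{Yah} showed that every finite abelian $p$-group is a $p$-class group. Ozaki proved that every finite module over the Iwasawa algebra is the unramified Iwasawa module of a cyclotomic $\Z_p$-extension \cite{Oz04}, and that every finite $p$-group is the group of a $p$-class field tower \cite{Oz11}. Hajir, Maire and Ramakrishna \cite{HMR} have simplified and extended the last result. These constructions start from a field with trivial or at least finite $p$-class field tower and then climb through $p$-extensions. The behaviour of wild kernels in $p$-extensions has been studied by Kolster and Movahhedi \cite{KM}, and there is a recent analogue of Kida's formula for even $K$-groups of totally real fields \cite{Kida}.

For our problem no such starting field is available. The wild kernels of $L$ are governed by the Iwasawa module $X(L)$ of $p$-ideal classes in the tower $L(\mu_{p^{\infty}})$. If $p$ is irregular, then already $X(\Q)$ is infinite. If $G$ is not solvable, then $X(L)$ is in general not even known to be finitely generated over $\Z_p$.

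In this paper we solve the inverse problem for all $G$ and all odd $p$, up to one fixed summand. We construct a $\Z_p[[G \times \Z_p^{\times}]]$-module $X_0$ such that for every finite $\Z_p[[G \times \Z_p^{\times}]]$-module $M$ there are infinitely many unramified extensions $L/K$ with group $G$ and
\[
 X(L) \simeq X_0 \oplus M
\]
(Theorem \ref{thm:main}). For these extensions one has
\[
 K^w_{2r-2}(\cO_L)_p \simeq X_0(r-1)_{\Z_p^{\times}} \oplus M(r-1)_{\Z_p^{\times}} \qquad \mbox{for all } r>1,
\]
whereas the defect in Schneider's conjecture is independent of $M$ in every weight. If we only look at finitely many weights $2 \leq r \leq n$, the fixed summand disappears for all but finitely many $p$: for arbitrary finite $\Z_p[G]$-modules $M_2, \dots, M_n$ we then find infinitely many unramified extensions $L/K$ with group $G$ and
\[
 K^w_{2r-2}(\cO_L)_p = K_{2r-2}(\cO_L) \otimes \Z_p \simeq M_r \qquad \mbox{for } 2 \leq r \leq n
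\]
(Theorem \ref{thm:exact}).

These results are unconditional. They fall short of the central conjectures of \cite{Nic}: we prove no new case of Gross' conjecture or of the annihilation conjecture, and we only compare Schneider's conjecture for different fields. Moreover, we do not determine $X_0$. It cannot vanish when $p$ is irregular (Remark \ref{rem:irregular}).

The proof has three parts. By the Artin--Rees lemma it is enough to prescribe the class group of a single high layer of the cyclotomic tower. We do this by genus theory in a tamely ramified cyclic base change. Following Ozaki \cite{Oz11} and \cite{HMR}, we use free summands of the unit group, the so-called Minkowski units, together with the criterion of Gras and Munnier \cite{GM}. The main difficulty is that the layer depends on $X(L)$, so that we need a supply of Minkowski units which is uniform in the layer and exceeds the number of generators of $X(L)$. We obtain it from two preliminary base changes of large degree, which make the numbers of generators and of relations of $X(L)$ small compared with the degree. The first of them uses the transverse local conditions and the twisting method of Mazur and Rubin \cite{MR04, MR18}.

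We recall the relation between wild kernels and Iwasawa modules in \S \ref{sec:Iwasawa} and count Minkowski units in \S \ref{sec:Minkowski}. The construction at a finite layer is carried out in \S \ref{sec:finite}, and the two preliminary base changes in \S \ref{sec:small}. The main results are stated and proved in \S \ref{sec:main}.

\subsection*{Notation and conventions}
The prime $p$ is always odd. Modules are left modules, and $\dim$ means dimension over $\F_p$. For an abelian group $Y$ and an integer $q$ we write $Y/q$ and $Y[q]$ for the cokernel and the kernel of multiplication by $q$. We denote Pontryagin duals by $Y^{\vee}$, Tate twists by $Y(j)$ and the absolute Galois group of a field $F$ by $G_F$. For a number field $F$ we let $r_2(F)$ be the number of complex places and $s(F)$ the number of $p$-adic places. The letter $S$ denotes the set of $p$-adic places, and a set of places also stands for the places above it in any extension. Our reference for Poitou--Tate duality and the Euler characteristic formulae is \cite[Chapters VII and VIII]{NSW}.

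\section{Wild kernels and Iwasawa modules} \label{sec:Iwasawa}

\subsection{The setup}
For a number field $F$ and $1 \leq t \leq \infty$ we put $F_t := F(\mu_{p^t})$.

\begin{definition}
A finite Galois extension $L/K$ of number fields is \emph{admissible} if $L/K$ is unramified, $K$ is totally imaginary and $p$ is unramified in $K$.
\end{definition}

Let $L/K$ be admissible with group $G$. Then all $p$-adic places are totally ramified in $L_{\infty}/L$, and we have
\[
 \cG := \Gal(L_{\infty}/K) = G \times \Z_p^{\times}, \qquad P_t := \Gal(L_t/K) = G \times (\Z/p^t)^{\times}.
\]
Each $P_t$ can be generated by $g := |G|+1$ elements. If $K'/K$ is a finite extension which is unramified at $p$ and linearly disjoint from $L$, then $L' := LK'$ is admissible over $K'$. We call $L'/K'$ a \emph{base change} of $L/K$ and identify the corresponding groups $G$, $\cG$ and $P_t$.

\begin{lemma} \label{lem:start}
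For every finite group $G$ there are admissible extensions $L/K$ with group $G$ such that $r_2(K)$ is arbitrarily large and $s(K)$ stays bounded.
\end{lemma}

\begin{proof}
Embed $G$ into a symmetric group, and realize the latter by a monic polynomial over $\Z$ which is separable modulo $p$. This gives an extension $L^{\ast}/K^{\ast}$ with group $G$ such that $p$ is unramified in $L^{\ast}$. Let $m$ be a multiple of $2|G|$. By weak approximation and Krasner's lemma there is an \'etale $K^{\ast}$-algebra $K$ of degree $m$ with the following completions. At each real place it is a power of $\C$. At each finite place that ramifies in $L^{\ast}$ it is a power of the completion of $L^{\ast}$. At each $p$-adic place it is an unramified field extension, and at one further finite place it is a totally ramified field extension. By the last condition $K$ is a field which is linearly disjoint from $L^{\ast}$. Then $L^{\ast}K/K$ is admissible and $s(K) = s(K^{\ast})$.
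\end{proof}

\subsection{Iwasawa modules}
For a number field $F$ we put
\[
 C(F) := \cl(\cO_{F,S}) \otimes \Z_p, \qquad U(F) := \cO_{F,S}^{\times} \otimes \Z_p, \qquad X(F) := \varprojlim_t C(F_t).
\]
Kummer theory gives an injection $C(F)/p \rightarrow H^2(\cO_{F,S}, \mu_p)$ and an exact sequence
\begin{equation} \label{eqn:Kummer}
 0 \rightarrow U(F)/p \rightarrow H^1(\cO_{F,S}, \mu_p) \rightarrow C(F)[p] \rightarrow 0.
\end{equation}
For every finite set $\Sigma \supseteq S$ of finite places of $F$ one has
\begin{equation} \label{eqn:h2}
 \dim H^2(\cO_{F,\Sigma}, \mu_p) = \dim \cl(\cO_{F,\Sigma})/p + |\Sigma| - 1.
\end{equation}
In particular, this dimension does not decrease when $\Sigma$ grows.

Now let $L/K$ be admissible. Write $\Z_p^{\times} = \Delta \times \Gamma$ with $|\Delta| = p-1$ and $\Gamma \simeq \Z_p$, and let $\fm$ be the maximal ideal of $\Lambda := \Z_p[[\Gamma]]$. Then $X(L)$ is a $\Z_p[[\cG]]$-module which is finitely generated over $\Lambda$.

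\begin{lemma} \label{lem:control}
The map $X(L) \rightarrow C(L_t)$ is surjective, and its kernel lies in $\fm^{t-1}X(L)$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $\Gamma$. As the $p$-adic places are totally ramified in $L_{\infty}/L_1$, the map is surjective, and its kernel is the product of $\nu_t := 1 + \gamma + \dots + \gamma^{p^{t-1}-1}$ and a submodule of $X(L)$ by \cite[Theorem 8]{Iwa}. The element $\nu_t$ is a product of $t-1$ elements of $\fm$.
\end{proof}

For $\Sigma \supseteq S$ as above we put $H^2_{\Sigma}(L) := \varprojlim_t H^2(\cO_{L_t,\Sigma}, \Z_p(1))$. A finite place outside $S$ splits completely in every unramified $p$-extension of $L_{\infty}$. Hence the usual description of $H^2$ by class groups and Brauer groups gives an exact sequence
\begin{equation} \label{eqn:H2-Iw}
 0 \rightarrow X(L) \rightarrow H^2_{\Sigma}(L) \rightarrow \bigoplus_{w} \Z_p,
\end{equation}
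where $w$ runs through the finitely many places of $L_{\infty}$ above $\Sigma$. If $\Sigma = S$, then the last term has rank $s(L)$ and $\Z_p^{\times}$ acts trivially on it. Descent to $L_1$ yields an isomorphism and an exact sequence
\begin{equation} \label{eqn:descent}
 H^2_S(L)/\fm H^2_S(L) \simeq H^2(\cO_{L_1,S}, \mu_p), \qquad \varprojlim_t U(L_t) \rightarrow U(L_1) \rightarrow H^2_S(L)^{\Gamma} \rightarrow 0.
\end{equation}

\subsection{Wild kernels}
Let $r>1$ be an integer. By the Quillen--Lichtenbaum conjecture, which is a theorem, we have $K_{2r-2}(\cO_L) \otimes \Z_p \simeq H^2(\cO_{L,S}, \Z_p(r))$. This identifies $K^w_{2r-2}(\cO_L)_p$ with the subgroup $\Sha^2(\cO_{L,S}, \Z_p(r))$ of classes that vanish at all places in $S$ (see \cite[\S\S 2--3]{Nic}). Schneider \cite[\S 6]{Sch} has shown that $\Sha^2(\cO_{L,S}, \Z_p(j)) \simeq X(L)(j-1)_{\Z_p^{\times}}$ for every integer $j \neq 1$. We thus have isomorphisms of $\Z_p[G]$-modules
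\begin{equation} \label{eqn:wild}
 K^w_{2r-2}(\cO_L)_p \simeq X(L)(r-1)_{\Z_p^{\times}}.
\end{equation}
For $r \neq 0$ we let $\delta_r(L)$ be the corank of the divisible group $H^2(\cO_{L,S}, \Q_p/\Z_p(1-r))$. Schneider's conjecture predicts that this defect is zero. The local groups $H^2(L_w, \Z_p(1-r))$ are finite, so that the case $j = 1-r$ gives
\begin{equation} \label{eqn:defect}
 \delta_r(L) = \mathrm{rank}_{\Z_p} X(L)(-r)_{\Z_p^{\times}}.
\end{equation}

\section{Minkowski units} \label{sec:Minkowski}

\subsection{Free ranks}
Let $P$ be a finite group and let $e \neq 0$ be a central idempotent of $\F_p[P]$. The ring $e\F_p[P]$ is self-injective. For a finite $e\F_p[P]$-module $V$ we let $\fr(V)$ be the largest rank of a free $e\F_p[P]$-submodule of $V$.

\begin{lemma} \label{lem:free-rank}
Let $V$ be a free $e\F_p[P]$-module of rank $d$, let $W$ be a submodule and let $c \leq d$.
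\begin{enumerate}
\item If $V/W$ is generated by $c$ elements, then $W$ has a free submodule of rank $d-c$.
\item If $W^{\vee}$ is generated by $c$ elements over $\F_p[P]$, then $V$ has a free submodule of rank $d-c$ which meets $W$ trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) we write $V = Q \oplus Q'$, where $Q$ is a projective cover of $V/W$ and $Q' \subseteq W$. In case (2) the module $W$ embeds into $(e\F_p[P])^c$, and we write $V = Q \oplus Q'$, where $Q$ is an injective hull of $W$. In both cases $Q$ is isomorphic to a direct summand of $(e\F_p[P])^c$. By the Krull--Schmidt theorem $Q'$ has a free summand of rank $d-c$.
\end{proof}

In particular, passing to a submodule of codimension $c$, or dividing by a submodule of dimension $c$, lowers $\fr$ by at most $c$.

\subsection{A single layer}
From now on $e$ is a non-zero idempotent of $\Z_p[\Delta]$. It defines a central idempotent of $\Z_p[P_t]$ for each $t$.

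\begin{prop} \label{prop:one-layer}
Let $L/K$ be admissible and let $t \geq 1$. Then
\[
 \fr(eU(L_t)/p) \geq r_2(K) - (|P_t|+1)\left(\dim e\mu_p + \dim eH^2(\cO_{L_t,S}, \mu_p)\right).
\]
\end{prop}

\begin{proof}
Put $P = P_t$ and $H^i = H^i(\cO_{L_t,S}, \mu_p)$. As $L_t/K$ is unramified outside $S$, the complex $R\Gamma(\cO_{L_t,S}, \mu_p)$ is perfect over $\F_p[P]$ by \cite[Proposition 1.6.5]{FK}. A minimal representative has the form $Q^0 \rightarrow Q^1 \rightarrow Q^2$, where the $Q^i$ are projective, $Q^0$ is an injective hull of $H^0 = \mu_p$ and $Q^2$ is a projective cover of $H^2$. Hence $\dim eQ^i \leq |P| \dim eH^i$ for $i = 0,2$.

Let $V$ be a simple $\F_p[P]$-module. The complex $\Hom_P(V, Q^{\bullet})$ computes the cohomology of $\Hom(V, \mu_p)$ over $\cO_{K,S}$, whose Euler characteristic is $-r_2(K)\dim V$ by Tate's formula. A projective module $Q$ is determined by the numbers $\dim \Hom_P(V,Q)$, and so
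\[
 Q^1 \simeq Q^0 \oplus Q^2 \oplus \F_p[P]^{r_2(K)}.
\]
Lemma \ref{lem:free-rank} now gives $\fr(eH^1) \geq r_2(K) - \dim eQ^0 - \dim eQ^2$. By \eqref{eqn:Kummer} the codimension of $eU(L_t)/p$ in $eH^1$ is $\dim eC(L_t)/p \leq \dim eH^2$.
\end{proof}

\subsection{A uniform bound}
We put $\kappa := |P_1| + 2$ and
\[
 x_e(L) := \dim e\mu_p + \dim e(X(L)/\fm X(L)) + \dim eX(L)^{\Gamma}/p.
\]
We set $s_e(L) := 0$ if $e$ annihilates the trivial $\Delta$-module, and $s_e(L) := s(L)$ otherwise.

\begin{prop} \label{prop:uniform}
Let $L/K$ be admissible. Then for every $t \geq 1$ we have
\[
 \fr(eU(L_t)/p) \geq r_2(K) - \kappa\,(x_e(L) + s_e(L)).
\]
\end{prop}

\begin{proof}
By \eqref{eqn:H2-Iw} and \eqref{eqn:descent} we have
\[
 \dim eH^2(\cO_{L_1,S}, \mu_p) \leq \dim e(X(L)/\fm X(L)) + s_e(L),
\]
and the image of the norm map $eU(L_t) \rightarrow eU(L_1)/p$ has codimension at most $\dim eX(L)^{\Gamma}/p + s_e(L)$. The kernel of $L_1^{\times}/p \rightarrow L_t^{\times}/p$ lies in the image of $\mu_p$. Let $d$ be the asserted lower bound, which we may assume to be positive. By Proposition \ref{prop:one-layer} and Lemma \ref{lem:free-rank} there are $u_1, \dots, u_d \in eU(L_t)$ whose norms to $L_1$, viewed in $L_t^{\times}/p$, are a basis of a free $e\F_p[P_1]$-module.

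Consider the map $(e\F_p[P_t])^d \rightarrow L_t^{\times}/p$ defined by the $u_i$. The invariants of $\Gal(L_t/L_1)$ in the source are the multiples of the norm element, and we have just seen that the map is injective on them. As $\Gal(L_t/L_1)$ is a $p$-group, the map is injective.
\end{proof}

\section{Prescribing class groups} \label{sec:finite}

\subsection{Auxiliary primes}
Let $E/K$ be a finite Galois extension of number fields with group $P$, and let $q>1$ be a power of $p$. We put $\tilde E := E(\mu_q)$. A prime $\fq \nmid p$ of $K$ will be called \emph{good} if it splits completely in $\tilde E$. In this case $D_{\fq} := (\cO_E/\fq\cO_E)^{\times}/q$ is a free $(\Z/q)[P]$-module of rank one. A \emph{marking} of $\fq$ consists of a prime $w$ of $E$ above $\fq$ and a generator $d_{\fq}$ of $(\cO_E/w)^{\times}/q$. Then $d_{\fq}$ is a basis of $D_{\fq}$. If the valuations of $x \in E^{\times}/q$ above $\fq$ are divisible by $q$, then $x$ has a residue class $\loc_{\fq}(x) \in D_{\fq}$.

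\begin{lemma} \label{lem:Chebotarev}
Let $B$ be a finite $P$-submodule of $E^{\times}/q$ and let $\lambda: B \rightarrow (\Z/q)[P]$ be $P$-equivariant. Then there are infinitely many marked good primes $\fq$ with
\[
 \loc_{\fq}(x) = \lambda(x) d_{\fq} \qquad \mbox{for all } x \in B.
\]
If $H/E$ is a finite abelian extension which is linearly disjoint from $\tilde E(B^{1/q})$, then one can also prescribe the Frobenius of the marked prime in $\Gal(H/E)$.
\end{lemma}

\begin{proof}
As $p$ is odd, $H^1(\Gal(\tilde E/E), \mu_q)$ vanishes \cite[(9.1.6)]{NSW}. So $B$ injects into $\tilde E^{\times}/q$, and $\Gal(\tilde E(B^{1/q})/\tilde E) = \Hom(B, \mu_q)$. Let $\xi$ generate $\mu_q$, and let $\lambda_1(x)$ be the coefficient of $1 \in P$ in $\lambda(x)$. By Chebotarev's theorem there are infinitely many primes of $\tilde E$ above good primes whose Frobenius is $x \mapsto \xi^{\lambda_1(x)}$ on $\tilde E(B^{1/q})$ and is as prescribed on $H$. Let $w$ lie below such a prime, and let $d_{\fq}$ be the class with $q$-th power residue symbol $\xi$. Then $\loc_{\fq}(x)$ and $\lambda(x)d_{\fq}$ have the same component at $w$. Both are equivariant in $x$, so they agree.
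\end{proof}

\subsection{Genus theory}
Let $V(E)$ be the finite subgroup of $E^{\times}/q$ comprising the classes whose valuations outside $S$ are divisible by $q$. It contains $U(E)/q$. For a finite set $Q$ of good primes we put $D_Q := \bigoplus_{\fq \in Q} D_{\fq}$ and $\loc_Q := (\loc_{\fq})_{\fq \in Q}$. Let $\cA_Q = \cA_Q(E)$ be the Galois group of the maximal abelian $p$-extension of $E$ which is split at $S$, unramified outside $Q$, and whose inertia groups are killed by $q$. By class field theory we have exact sequences of $\Z_p[P]$-modules
\begin{equation} \label{eqn:CFT}
 U(E) \rightarrow D_Q \rightarrow \cA_Q \rightarrow C(E) \rightarrow 0, \qquad V(E) \rightarrow D_Q \rightarrow \cA_Q/q,
\end{equation}
in which the first maps are $\loc_Q$.

\begin{lemma} \label{lem:genus}
Let $Q$ be a non-empty finite set of marked good primes, and define $\lambda_{\fq}: V(E) \rightarrow (\Z/q)[P]$ by $\loc_{\fq}(x) = \lambda_{\fq}(x)d_{\fq}$. Suppose that $\sum_{\fq \in Q} \lambda_{\fq}$ vanishes on $V(E)^P$.
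\begin{enumerate}
\item There is a cyclic extension $K'/K$ of degree $q$ which is split at $S$, totally ramified at $Q$ and unramified elsewhere.
\item Put $E' := EK'$ and $Z := \Gal(E'/E)$. Then the Artin map identifies $C(E')_Z$ with the kernel of $\cA_Q \rightarrow Z$ as a $\Z_p[P]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a case of the criterion of \cite{GM}. The markings identify each group $(\cO_K/\fq)^{\times}/q$ with $\Z/q$. By assumption the sum of these identifications vanishes on the image of $V(K)$. By the second sequence in \eqref{eqn:CFT} for the field $K$ it extends to a character $\cA_Q(K) \rightarrow \Z/q$, and this character defines $K'$.

The class field of $\cA_Q(E)$ contains $E'$. Its inertia groups above $Q$ have order at most $q$ and map onto $Z$, so it is unramified over $E'$. Thus it lies in the class field of $C(E')_Z$. Conversely, the latter is abelian over $E$ as $Z$ is cyclic, and it satisfies the local conditions that define $\cA_Q(E)$. This proves (2).
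\end{proof}

\subsection{The main construction}

\begin{prop} \label{prop:finite-level}
Let $L/K$ be admissible, let $t \geq 1$ and put $R := e\Z_p[P_t]$. Let $M$ be a finite $R$-module with a presentation $R^b \rightarrow R^a \rightarrow M \rightarrow 0$, and let $q>1$ be a power of $p$ that kills $M$. Suppose that the $R$-module $eC(L_t)$ is generated by $c$ elements and that
\[
 \fr(eU(L_t)/p) \geq b + 2(a+c) + g + 2.
\]
Then there are infinitely many cyclic extensions $K'/K$ of degree $q$ with the following properties.
\begin{enumerate}
\item $K'/K$ is split at $S$, totally ramified at $2a+c+1$ primes and unramified elsewhere. In particular, $L'/K'$ is a base change of $L/K$.
\item There is an isomorphism of $R$-modules $eC(L'_t) \simeq eC(L_t) \oplus M$ whose first component is the norm map.
\end{enumerate}
\end{prop}

\begin{proof}
We put $E := L_t$, $P := P_t$ and $m := a+c$. Let $\zeta$ generate $\mu_{p^t}$. We use repeatedly that free $R/q$-modules are injective over $(\Z/q)[P]$.

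By Lemma \ref{lem:free-rank} the reduction modulo $p$ of the lattice $e(U(E)/\mu_{p^t})$ has a free submodule of rank $b + 2m + g + 1$. We lift a basis and obtain a free $R/q$-submodule $F_1 \oplus F'$ of $eU(E)/q$, where $F_1$ has rank $b$ and $F'$ has rank $2m+g+1$. Its reduction modulo $p$ injects into $E^{\times}/p$. It is a direct summand of $V(E)$, so there is a projection $\pi: V(E) \rightarrow F_1 = (R/q)^b$ which vanishes on $F'$.

\emph{Step 1: the module $M$.} By Lemma \ref{lem:Chebotarev} there is a set $Q_1$ of $a$ marked good primes such that $\loc_{Q_1}$ is the composite of $\pi$ and the map $(R/q)^b \rightarrow (R/q)^a = eD_{Q_1}$ that presents $M$. Then \eqref{eqn:CFT} gives an exact sequence
\begin{equation} \label{eqn:extension}
 0 \rightarrow M \rightarrow e\cA_{Q_1} \rightarrow eC(E) \rightarrow 0.
\end{equation}
We claim that it splits. Choose a set $Q'$ of $b$ further marked good primes with $\loc_{Q'} = \pi$. Then $V(E)$, $U(E)$ and $F_1$ have the same image in $D_{Q_1 \cup Q'}$, and the quotient $N$ of $eD_{Q_1 \cup Q'}$ by this image is free over $R/q$. By \eqref{eqn:CFT}, the module $N$ is the kernel of $e\cA_{Q_1 \cup Q'} \rightarrow eC(E)$ and injects into $e\cA_{Q_1 \cup Q'}/q$. Being injective over $(\Z/q)[P]$, it is a retract of $e\cA_{Q_1 \cup Q'}$. So $e\cA_{Q_1 \cup Q'} \rightarrow eC(E)$ has a section, and its composite with the projection to $e\cA_{Q_1}$ splits \eqref{eqn:extension}. The set $Q'$ is not used again.

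\emph{Step 2: independent units.} Choose generators $\alpha_1, \dots, \alpha_m$ of the $R$-module $e\cA_{Q_1}/p$. Let $H/E$ be the class field of this quotient of $\cA_{Q_1}$, and write $H = E(B^{1/p})$ with $B \subseteq E^{\times}/p$. The dual of $B$ is generated by $m$ elements. Let $B'$ be generated by $B$ and $\zeta$. It equals $B$ or $B \oplus \langle \zeta \rangle$, so its dual is generated by $m+1$ elements. We apply Lemma \ref{lem:free-rank}(2) to $F'/p$ and lift a basis. This gives a free $R/q$-submodule $F_2$ of $F'$, with basis $u_1, \dots, u_g, v_1, \dots, v_m$ say, such that $F_2/p$ meets $B'$ trivially.

The kernel of $E^{\times}/p \rightarrow \tilde E^{\times}/p$ lies in $\langle \zeta \rangle$. Hence $H\tilde E$ meets $\tilde E(F_2^{1/p})$, and so also $\tilde E(F_2^{1/q})$, only in $\tilde E$. Moreover, $H \cap \tilde E = E$, because the $p$-adic places split in $H/E$ and are totally ramified in $\tilde E/E$. Thus $H$ and $\tilde E(F_2^{1/q})$ are linearly disjoint over $E$.

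\emph{Step 3: the extension $K'$.} We use the notation $\lambda_{\fq}$ of Lemma \ref{lem:genus}. By Step 2 and Lemma \ref{lem:Chebotarev} there are distinct marked good primes $\fq_1, \dots, \fq_m$ outside $Q_1$ with the following properties. The marked prime above $\fq_i$ has Frobenius $\alpha_i$ in $H/E$, we have $\lambda_{\fq_i}(v_i) = e$, and $\lambda_{\fq_i}$ vanishes on the other basis elements of $F_2$.

Let $\sigma_1, \dots, \sigma_g$ generate $P$. Let $\theta: V(E) \rightarrow (\Z/q)[P]$ be the composite of a projection onto $F_2$ and the map $u_j \mapsto e(\sigma_j - 1)$, $v_i \mapsto 0$. By Lemma \ref{lem:Chebotarev} there are infinitely many marked good primes $\fq_0$, different from the previous ones, with
\[
 \lambda_{\fq_0} = \theta - \sum_{\fq \in Q_1} \lambda_{\fq} - \sum_{i=1}^m \lambda_{\fq_i}
\]
on $V(E)$. Put $Q_2 := \{\fq_0, \dots, \fq_m\}$ and $Q := Q_1 \cup Q_2$. Then $\sum_{\fq \in Q}\lambda_{\fq} = \theta$. Every $P$-invariant element of $F_2$ is a multiple of the norm element of $P$, and $\theta$ takes values in the augmentation ideal. So $\theta$ vanishes on $V(E)^P$, and Lemma \ref{lem:genus} provides an extension $K'/K$ which satisfies (1). Different choices of $\fq_0$ give different fields. Let $E' = L'_t$ and $Z$ be as in that lemma.

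\emph{Step 4: the class group.} The maps $\lambda_{\fq}$ with $\fq \in Q_1$ vanish on $F_2$. Hence
\[
 \loc_Q(u_j) = e(\sigma_j - 1)d_{\fq_0}, \qquad \loc_Q(v_i) = e d_{\fq_i} - e d_{\fq_0}.
\]
The kernel $I$ of the surjection $e\cA_Q \rightarrow e\cA_{Q_1}$ is the image of $eD_{Q_2}$. These relations show that $I$ is a quotient of $e(\Z/q) \simeq eZ$, where $P$ acts trivially on $\Z/q$. As $\fq_0$ is totally ramified in $K'$, the group $I$ maps onto $eZ$, and therefore isomorphically. So the kernel of $e\cA_Q \rightarrow eZ$ is a complement to $I$, and Lemma \ref{lem:genus}(2) gives
\begin{equation} \label{eqn:coinvariants}
 eC(E')_Z \simeq e\cA_{Q_1} \simeq eC(E) \oplus M.
\end{equation}
The first component is the norm by functoriality of the Artin map.

For $1 \leq i \leq m$ let $w_i'$ be the unique prime of $E'$ above the marked prime over $\fq_i$. It has residue degree one over $E$, so that $e[w_i']$ maps to $\alpha_i \in e\cA_{Q_1}/p$. As $Z$ is a $p$-group, Nakayama's lemma shows that the classes $e[w_i']$ generate $eC(E')$ over $\Z_p[P \times Z]$. They are fixed by $Z$. Hence $Z$ acts trivially on $eC(E')$, and \eqref{eqn:coinvariants} proves (2).
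\end{proof}

\section{Extensions with small cohomology} \label{sec:small}

\subsection{Bounding generators}
The following result holds whether or not the relevant $\mu$-invariants vanish.

\begin{prop} \label{prop:thin}
For every finite group $G$ and every $\varepsilon > 0$ there is an admissible extension $L'/K'$ with group $G$ such that
\[
 1 + \dim H^2(\cO_{L'_2,S}, \mu_p) \leq \varepsilon\, r_2(K').
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:start} there is an admissible $L/K$ with group $G$ such that
\begin{equation} \label{eqn:choice}
 r_2(K) \geq g+2 \quad \mbox{and} \quad |P_2|\,(g + s(K) + 1) < \varepsilon\, r_2(K).
\end{equation}
For each $k \geq 2$ we construct a cyclic extension $K'/K$ of degree $q := p^k$. In what follows `bounded' means bounded independently of $k$, and $W$ runs through the simple $\F_p[P_2]$-modules. Their set is stable under $W \mapsto W^{\ast} := \Hom(W, \mu_p)$.

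\emph{Step 1: Selmer groups.} Let $Q$ be a finite set of primes of $K$ that split completely in $L_k$. For each $\fq \in Q$ we fix a character $\psi_{\fq}: G_{K_{\fq}} \rightarrow \Z/q$ which is surjective on inertia, and we write $\bar\psi_{\fq}$ for its reduction modulo $p$. The transverse subgroup
\[
 H^1_{\tr}(K_{\fq}, W) := \bar\psi_{\fq} \otimes W \subseteq \Hom(G_{K_{\fq}}, W) = H^1(K_{\fq}, W)
\]
is a complement to the unramified subgroup. The cup product on $H^1(K_{\fq}, \F_p)$ is a non-degenerate alternating form on a plane. So $H^1_{\tr}(K_{\fq}, W)$ and $H^1_{\tr}(K_{\fq}, W^{\ast})$ are exact annihilators of each other, and cup product with $\bar\psi_{\fq}$ induces an isomorphism
\begin{equation} \label{eqn:local-cup}
 H^1(K_{\fq}, W)/H^1_{\tr}(K_{\fq}, W) \simeq H^2(K_{\fq}, W).
\end{equation}
Let $\Sel^Q(W)$ be the group of classes in $H^1(\cO_{K,S \cup Q}, W)$ that are transverse at $Q$, and let $\Sel_Q(W)$ be its subgroup of classes that vanish at $S$. Both are vector spaces over the finite field $\End_{P_2}(W)$. The groups $\Sel^Q(W)$ and $\Sel_Q(W^{\ast})$ are defined by dual local conditions. In the formula of Greenberg and Wiles \cite[(8.7.9)]{NSW} the places in $S$ contribute at least $2r_2(K)\dim W$, the complex places contribute $-r_2(K)\dim W$, and those in $Q$ contribute nothing. Thus
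\[
 \dim \Sel^Q(W) \geq (r_2(K) - 1)\dim W.
\]
The classes that vanish on $G_{L_k}$ form the group $H^1(P_k, W)$, which has dimension at most $g \dim W$. By \eqref{eqn:choice} the image of $\Sel^Q(W)$ in $\Hom(G_{L_k}, W)$ has dimension at least $\dim W$.

\emph{Step 2: choice of $Q$.} We claim that there is a non-empty set $Q$ of bounded cardinality with
\begin{equation} \label{eqn:small-Selmer}
 \dim \Sel_Q(W) \leq g \dim W \qquad \mbox{for all } W.
\end{equation}
We start with the empty set and add one prime at a time. Given $Q$, choose for each $W$ an $\End_{P_2}(W)$-basis of the image of $\Sel^Q(W)$ in $\Hom(G_{L_k}, W)$. Together these bases define an equivariant map from $G_{L_k}$ to a semisimple module $\bigoplus_W W^{n_W}$. It is surjective, because a proper submodule would give a linear relation between the basis elements for some $W$. So we may prescribe the values of all basis elements on an element $\tau \in G_{L_k}$. By Step 1 we can choose $\tau$ such that, for every $W$, evaluation at $\tau$ is surjective on $\Sel^Q(W)$, and is non-zero on $\Sel_Q(W)$ unless this group lies in $H^1(P_k, W)$.

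Let $\fq \notin S \cup Q$ be a prime which splits completely in $L_k$ and has Frobenius $\tau$ in the extension cut out by these classes. Choose any $\psi_{\fq}$ as above, and let $\varphi \in \Sel_{Q \cup \{\fq\}}(W)$. For $y \in \Sel^Q(W^{\ast})$ the local invariants of $\varphi \cup y$ vanish at all places other than $\fq$, and hence also at $\fq$. The classes $y$ fill the unramified subgroup of $H^1(K_{\fq}, W^{\ast})$. So $\varphi$ is unramified at $\fq$. Being transverse as well, it vanishes at $\fq$. Thus $\Sel_{Q \cup \{\fq\}}(W)$ is the kernel of evaluation at $\tau$ on $\Sel_Q(W)$. After $1 + \max_W \dim \Sel_{\emptyset}(W)$ steps we have $\Sel_Q(W) \subseteq H^1(P_k, W)$ for all $W$, which gives \eqref{eqn:small-Selmer}.

\emph{Step 3: the character.} Put $\psi_v := 0$ for $v \in S$. Under local duality the $\psi_v$ with $v \in S \cup Q$ define a character of the finite group $H^1(\cO_{K,S \cup Q}, \mu_q) \subseteq K^{\times}/q$. By Lemma \ref{lem:Chebotarev} with $E = K$, its negative is induced by a character of the residue field of some further prime $\fq_0$. Put $\Sigma := S \cup Q \cup \{\fq_0\}$. The Poitou--Tate sequence
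\[
 H^1(\cO_{K,\Sigma}, \Z/q) \rightarrow \bigoplus_{v \in S \cup Q} H^1(K_v, \Z/q) \oplus \frac{H^1(K_{\fq_0}, \Z/q)}{H^1_{\ur}(K_{\fq_0}, \Z/q)} \rightarrow H^1(\cO_{K,S \cup Q}, \mu_q)^{\vee}
\]
then provides a character $\psi: G_K \rightarrow \Z/q$ which is unramified outside $\Sigma$ and restricts to $\psi_v$ for all $v \in S \cup Q$. It defines a cyclic extension $K'/K$ of degree $q$ which is split at $S$ and totally ramified at $Q$. So $L'/K'$ is a base change of $L/K$.

\emph{Step 4: the estimate.} Let $\beta_W: H^1(\cO_{K,\Sigma}, W) \rightarrow H^2(\cO_{K,\Sigma}, W)$ be cup product with $\psi$ modulo $p$. Let $\rho: H^2(\cO_{K,\Sigma}, W) \rightarrow \bigoplus_{\fq \in Q} H^2(K_{\fq}, W)$ be the localization map, and put
\[
 z := \dim \Sha^2(\cO_{K,\Sigma}, W) = \dim \Sha^1(\cO_{K,\Sigma}, W^{\ast}).
\]
The kernel of $\rho$ has dimension at most $z + (s(K)+1)\dim W$. By \eqref{eqn:local-cup} and Poitou--Tate duality, the cokernel of $\rho \circ \beta_W$ is dual to the group of classes in $\Sel_Q(W^{\ast})$ that vanish at $\fq_0$, taken modulo $\Sha^1(\cO_{K,\Sigma}, W^{\ast})$. By \eqref{eqn:small-Selmer} it has dimension at most $g \dim W - z$. Hence
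\[
 \dim \cok(\beta_W) \leq (g + s(K) + 1)\dim W.
\]
Let $Z := \Gal(K'/K)$, let $J$ be the augmentation ideal of $\F_p[Z]$, and consider $Y_W := H^2(\cO_{K,\Sigma}, W \otimes \F_p[Z])$. The functor $H^2(\cO_{K,\Sigma}, -)$ is right exact on $\F_p$-modules. So $Y_W/JY_W \simeq H^2(\cO_{K,\Sigma}, W)$, which has bounded dimension as $z$ and $|\Sigma|$ are bounded. The cohomology sequence of
\[
 0 \rightarrow W \rightarrow W \otimes \F_p[Z]/J^2 \rightarrow W \rightarrow 0
\]
identifies $JY_W/J^2Y_W$ with $\cok(\beta_W)$. As $J$ is principal and $J^q = 0$, we get $\dim JY_W \leq q \dim \cok(\beta_W)$.

By Shapiro's lemma, $H^2(\cO_{L'_2,\Sigma}, \mu_p)$ is the second cohomology group of $\F_p[P_2] \otimes \mu_p \otimes \F_p[Z]$ over $\cO_{K,\Sigma}$. We sum over a composition series of $\F_p[P_2] \otimes \mu_p$ and use \eqref{eqn:h2} to obtain
\[
 \dim H^2(\cO_{L'_2,S}, \mu_p) \leq \dim H^2(\cO_{L'_2,\Sigma}, \mu_p) \leq c_0 + q\,|P_2|\,(g + s(K) + 1)
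\]
with bounded $c_0$. Since $r_2(K') = q\,r_2(K)$, the result follows from \eqref{eqn:choice} for large $k$.
\end{proof}

\subsection{Bounding relations}

\begin{definition}
An admissible extension $L/K$ is \emph{$e$-ample} if
\[
 r_2(K) \geq (\kappa + 2)\,x_e(L) + \kappa\, s_e(L) + g + 2.
\]
\end{definition}

The term $\dim X(L)^{\Gamma}/p$ in $x_1(L)$ is not controlled by the number of generators of $X(L)$. This is why a second base change is needed.

\begin{prop} \label{prop:ample}
For every finite group $G$ there is a $1$-ample extension with group $G$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:thin} there is an admissible $L/K$ with group $G$ such that $h := 1 + \dim H^2(\cO_{L_2,S}, \mu_p)$ satisfies
\[
 r_2(K) \geq (|P_2| + 3)h + g + 2.
\]
Put $c := \dim C(L_2)/p$. Then $h = c + s(L)$ by \eqref{eqn:h2}. In particular $r_2(K) > \kappa s(L)$, and Proposition \ref{prop:one-layer} gives $\fr(U(L_2)/p) \geq 2c + g + 2$. We apply Proposition \ref{prop:finite-level} with $e=1$, $t=2$, $a=b=0$ and $q = p^k$. For each $k$ this gives a cyclic extension $K'/K$ of degree $p^k$, split at $S$ and ramified at a set $Q$ of $c+1$ primes, with $C(L'_2) \simeq C(L_2)$. As
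\[
 r_2(K') - \kappa s(L') = p^k\,(r_2(K) - \kappa s(L))
\]
tends to infinity, it suffices to bound $x_1(L')$ independently of $k$.

Put $X' := X(L')$. By Lemma \ref{lem:control} the group $X'/\fm X'$ is a quotient of $C(L'_2)/p$. So $X'$ is generated by $c$ elements over $\Lambda$. The Koszul complex shows that $(X')^{\Gamma}/p$ embeds into $T := \Tor_1^{\Lambda}(X', \F_p)$, and it remains to bound $\dim T$.

Put $\Sigma := S \cup Q$ and $Z := \Gal(K'/K)$, so that $\Gal(L'_{\infty}/L_1) = \Gamma \times Z$. The complex $R\Gamma(\cO_{L_1,\Sigma}, \Lambda[Z](1))$ is perfect over the local ring $\Lambda[Z]$ and is compatible with base change of coefficients \cite[Proposition 1.6.5]{FK}. A minimal representative therefore gives a presentation
\[
 \Lambda[Z]^{h_1} \rightarrow \Lambda[Z]^{h_2} \rightarrow H^2_{\Sigma}(L') \rightarrow 0, \qquad h_i := \dim H^i(\cO_{L_1,\Sigma}, \mu_p).
\]
Here $h_1$ is bounded independently of $k$, because $|Q|$ is. As $\Lambda[Z]$ is free over $\Lambda$, the module $\Tor_1^{\Lambda}(H^2_{\Sigma}(L'), \F_p)$ is a subquotient of $\F_p[Z]^{h_1}$. By \eqref{eqn:H2-Iw} the quotient $H^2_{\Sigma}(L')/X'$ has no $p$-torsion, so its $\Tor_2^{\Lambda}(-, \F_p)$ vanishes. Hence $T$ is also a subquotient of $\F_p[Z]^{h_1}$. Since $\F_p[Z]$ is a principal ideal ring, $T$ is generated by $h_1$ elements over it.

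By the Cayley--Hamilton theorem a generator of $Z$ satisfies on $X'$ a monic polynomial of degree $c$ with coefficients in $\Lambda$. It satisfies the reduction of this polynomial modulo $\fm$ on $T$. We conclude that $\dim T \leq c\,h_1$.
\end{proof}

\section{Prescribing wild kernels} \label{sec:main}

\subsection{Passage to the limit}

\begin{lemma} \label{lem:Artin-Rees}
Let $N$ be a finitely generated $\Lambda$-module. Then for all sufficiently large $t$, every surjection $Y \rightarrow N$ of finitely generated $\Lambda$-modules whose kernel lies in $\fm^{t-1}Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $N = F/A$ with $F$ free of finite rank. By the Artin--Rees lemma we have $A \cap \fm^{t-1}F \subseteq \fm A$ for all large $t$, and we may assume $t \geq 2$. Lift $F \rightarrow N$ to a map $F \rightarrow Y$. It is surjective by Nakayama's lemma, and we let $A' \subseteq A$ be its kernel. The hypothesis says that $A \subseteq A' + \fm^{t-1}F$. Thus $A \subseteq A' + \fm A$, and so $A = A'$.
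\end{proof}

\begin{prop} \label{prop:limit}
Let $L/K$ be admissible. Let $M$ be a finite $e\Z_p[[\cG]]$-module with $a$ generators and $b$ relations, and let $q>1$ be a power of $p$ that kills $M$. Suppose that
\[
 r_2(K) \geq (\kappa + 2)\,x_e(L) + \kappa\, s_e(L) + 2a + b + g + 2.
\]
Then there are infinitely many base changes $L'/K'$, with $K'/K$ cyclic of degree $q$ and split at $S$, such that $eX(L') \simeq eX(L) \oplus M$ as $\Z_p[[\cG]]$-modules.
\end{prop}

\begin{proof}
Put $N := eX(L) \oplus M$. Choose $t \geq 2$ so large that Lemma \ref{lem:Artin-Rees} applies to $N$ and that $\cG$ acts on $M$ through $P_t$. By Lemma \ref{lem:control} the module $eC(L_t)$ is generated by $x_e(L)$ elements. So the hypothesis of Proposition \ref{prop:finite-level} holds by Proposition \ref{prop:uniform}. Let $K'$ be one of the resulting fields and put $Y := eX(L')$.

The norm map $Y \rightarrow eX(L)$ and the map $Y \rightarrow eC(L'_t) \rightarrow M$ define a $\cG$-equivariant map $f: Y \rightarrow N$. Its composite with $N \rightarrow eC(L_t) \oplus M$ is the map
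\[
 Y \rightarrow eC(L'_t) \simeq eC(L_t) \oplus M.
\]
By Lemma \ref{lem:control} this composite is surjective with kernel in $\fm^{t-1}Y$, and the kernel of $N \rightarrow eC(L_t) \oplus M$ lies in $\fm N$. Hence $f$ is surjective with kernel in $\fm^{t-1}Y$. It is an isomorphism by Lemma \ref{lem:Artin-Rees}.
\end{proof}

\begin{theorem} \label{thm:ample}
Let $L/K$ be $e$-ample. Then for every finite $e\Z_p[[\cG]]$-module $M$ there are infinitely many base changes $L'/K'$ of $L/K$ with $eX(L') \simeq eX(L) \oplus M$.
\end{theorem}

\begin{proof}
We first apply Proposition \ref{prop:limit} to the zero module, with $a = b = 0$ and $q = p^k$. This leaves $eX(L)$ and $x_e(L)$ unchanged and multiplies the positive integer $r_2(K) - \kappa s_e(L)$ by $p^k$. For large $k$ the new extension satisfies the hypothesis of Proposition \ref{prop:limit} for $M$.
\end{proof}

\subsection{The main results}

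\begin{theorem} \label{thm:main}
Let $G$ be a finite group and let $p$ be an odd prime. There is an admissible extension $L^0/K^0$ with group $G$ that has the following property. For every finite $\Z_p[[G \times \Z_p^{\times}]]$-module $M$ there are infinitely many admissible extensions $L/K$ with group $G$ such that
\[
 X(L) \simeq X(L^0) \oplus M
\]
as $\Z_p[[G \times \Z_p^{\times}]]$-modules. For these extensions the following holds.
\begin{enumerate}
\item For every $r>1$ there is an isomorphism of $\Z_p[G]$-modules
\[
 K^w_{2r-2}(\cO_L)_p \simeq K^w_{2r-2}(\cO_{L^0})_p \oplus M(r-1)_{\Z_p^{\times}}.
\]
\item For every $r \neq 0$ one has $\delta_r(L) = \delta_r(L^0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take for $L^0/K^0$ a $1$-ample extension, which exists by Proposition \ref{prop:ample}, and apply Theorem \ref{thm:ample}. Then (1) and (2) follow from \eqref{eqn:wild} and \eqref{eqn:defect}, respectively.
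\end{proof}

For a given $r$, every finite $\Z_p[G]$-module $M_r$ occurs as the second summand in (1): let $\Z_p^{\times}$ act trivially on $M_r$ and take $M = M_r(1-r)$.

\begin{remark} \label{rem:irregular}
If $p$ is unramified in $L$, then every field between $\Q(\mu_{p^{\infty}})$ and $L_{\infty}$ has the form $F_{\infty}$ with $F \subseteq L$. It is unramified over $\Q(\mu_{p^{\infty}})$ only if $F = \Q$. So $X(L)$ maps onto $X(\Q)$, and the summand $X(L^0)$ cannot be omitted for irregular $p$. We do not know whether it can be omitted for all $G$ when $p$ is regular.
\end{remark}

\begin{theorem} \label{thm:exact}
Let $G$ be a finite group and let $n \geq 2$. Then the following holds for all but finitely many primes $p$. For arbitrary finite $\Z_p[G]$-modules $M_2, \dots, M_n$ there are infinitely many unramified Galois extensions $L/K$ of number fields with group $G$ such that
\[
 K^w_{2r-2}(\cO_L)_p = K_{2r-2}(\cO_L) \otimes \Z_p \simeq M_r \qquad \mbox{for } 2 \leq r \leq n.
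\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:start}, applied for any one odd prime, there is an unramified extension $L^0/K^0$ with group $G$ such that $K^0$ is totally imaginary and $r_2(K^0) \geq g+2$. The groups $K_{2r-2}(\cO_{L^0})$ are finite by Borel's theorem. Let $p > n+1$ be a prime which is unramified in $K^0$ and divides none of their orders for $2 \leq r \leq n$. Then $L^0/K^0$ is admissible for $p$.

Let $\omega$ be the Teichm\"uller character of $\Delta$. The characters $\omega^{1-r}$ with $2 \leq r \leq n$ are pairwise distinct and different from $1$ and $\omega$. Let $e$ be the sum of their idempotents. Then $e\mu_p = 0$ and $s_e(L^0) = 0$. By \eqref{eqn:wild} and Nakayama's lemma we also have $eX(L^0) = 0$. So $x_e(L^0) = 0$, and $L^0/K^0$ is $e$-ample.

We let $\Z_p^{\times}$ act trivially on each $M_r$ and apply Theorem \ref{thm:ample} to $M := \bigoplus_{r=2}^n M_r(1-r)$. We obtain infinitely many admissible $L/K$ with $eX(L) \simeq M$. For $2 \leq r \leq n$ the isomorphism \eqref{eqn:wild} then gives
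\[
 K^w_{2r-2}(\cO_L)_p \simeq (eX(L))(r-1)_{\Z_p^{\times}} \simeq M_r.
\]
Finally, for a $p$-adic place $w$ of $L$ the group $H^2(L_w, \Z_p(r)) \simeq \Z_p(r-1)_{\Z_p^{\times}}$ vanishes, as $p-1$ does not divide $r-1$. So the wild kernel is all of $K_{2r-2}(\cO_L) \otimes \Z_p$.
\end{proof}

\begin{corollary}
Let $G$ be a finite group and let $r>1$. For all but finitely many primes $p$, every two-sided ideal $\mathfrak a$ of finite index in $\Z_p[G]$ is the annihilator of $K^w_{2r-2}(\cO_L)_p$ for infinitely many unramified extensions $L/K$ with group $G$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:exact} with $n = r$ and $M_r = \Z_p[G]/\mathfrak a$.
\end{proof}

\begin{thebibliography}{HMR24}

\bibitem[arX26a]{Kida}
\emph{An analogue of Kida's formula for even $K$-groups}, preprint, 2026, arXiv:2612.09806.

\bibitem[arX26b]{MZV}
\emph{$p$-adic Hodge-theoretic multiple zeta values}, preprint, 2026, arXiv:2612.38008.

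\bibitem[Ban93]{Ban}
G.~Banaszak, \emph{Generalization of the Moore exact sequence and the wild kernel for higher $K$-groups}, Compositio Math. \textbf{86} (1993).

\bibitem[CS74]{CS}
J.~Coates and W.~Sinnott, \emph{An analogue of Stickelberger's theorem for the higher $K$-groups}, Invent. Math. \textbf{24} (1974).

\bibitem[FK06]{FK}
T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 219, 2006.

\bibitem[GM98]{GM}
G.~Gras and A.~Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees}, Publ. Math. Besan\c{c}on, 1998.

\bibitem[HMR24]{HMR}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory \textbf{18} (2024).

\bibitem[Iwa73]{Iwa}
K.~Iwasawa, \emph{On $\Z_l$-extensions of algebraic number fields}, Ann. of Math. (2) \textbf{98} (1973).

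\bibitem[JN20]{JN}
H.~Johnston and A.~Nickel, \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[KM00]{KM}
M.~Kolster and A.~Movahhedi, \emph{Galois co-descent for \'etale wild kernels and capitulation}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem[MR04]{MR04}
B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004).

\bibitem[MR18]{MR18}
B.~Mazur and K.~Rubin, \emph{Diophantine stability}, with an appendix by M.~Larsen, Amer. J. Math. \textbf{140} (2018).

\bibitem[Nic19]{Nic}
A.~Nickel, \emph{Annihilating wild kernels}, Doc. Math. \textbf{24} (2019).

\bibitem[NQD92]{NQD}
T.~Nguyen Quang Do, \emph{Analogues sup\'erieurs du noyau sauvage}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{4} (1992).

\bibitem[NSW08]{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, second ed., Springer, 2008.

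\bibitem[Oza04]{Oz04}
M.~Ozaki, \emph{Construction of $\Z_p$-extensions with prescribed Iwasawa modules}, J. Math. Soc. Japan \textbf{56} (2004).

\bibitem[Oza11]{Oz11}
M.~Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011).

\bibitem[Sch79]{Sch}
P.~Schneider, \emph{\"Uber gewisse Galoiscohomologiegruppen}, Math. Z. \textbf{168} (1979).

\bibitem[Yah78]{Yah}
O.~Yahagi, \emph{Construction of number fields with prescribed $l$-class groups}, Tokyo J. Math. \textbf{1} (1978).

\end{thebibliography}

\end{document}
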